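\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\begin{document}

\title{Asymptotically exact pair distribution function of the two-dimensional dipolar Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the pair distribution function $g(r)$ of the true ground state of a two-dimensional spin-polarized dipolar Fermi gas at weak coupling $\lambda$, in the thermodynamic limit and with proven error bounds. It equals the square of the zero-energy two-body scattering factor times an explicit function linear in $\lambda$. The relative error is $O(\lambda^{13/12-\eta})$ for every $\eta>0$, uniformly at all distances, including the core of the correlation hole where $g(r)$ is exponentially small. The derivation starts from the exact scattering equation of a vector-valued pair amplitude. It uses no closure, no nodal ansatz, and no assumption that the ground state is a Fermi liquid. As consequences we obtain: i) the first-order corrections to the contact and to the static structure factor, and ii) a proof of the Lu-Shlyapnikov equation of state through order $\lambda^2$.
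\end{abstract}
\maketitle

\section{Introduction}

Polar molecules and magnetic atoms can be confined to a plane and polarized perpendicular to it. They then repel each other through
\be
v_{\rm dd}(r)=\frac{\hbar^2r_0}{mr^3}~.
\ee
The ground state of a spin-polarized two-dimensional (2D) dipolar Fermi gas of density $n$ depends only on $\lambda=k_{\rm F}r_0$, with $k_{\rm F}=\sqrt{4\pi n}$. Its pair distribution function (PDF) $g(r)$ fixes both the static structure factor and the equation of state.

Three lines of work bear directly on this Article. Abedinpour, Asgari, Tanatar, and Polini~\cite{AATP} computed $g(r)$ from a scattering equation for $\sqrt{g(r)}$ with a Fermi-hypernetted-chain (FHNC) effective potential. Their closure is built to be exact at $\lambda=0$. It agrees well with simulations up to $\lambda\approx20$, but has no error estimate. Quantum Monte Carlo (QMC) studies~\cite{MG,Comparin,Johnson} cover the whole liquid phase, within the fixed-node approximation. Lu and Shlyapnikov~\cite{LS} solved the low-energy two-body problem and expanded the energy through order $\lambda^2$ by formal perturbation theory. In addition, Hofmann and Zwerger~\cite{HZ} derived universal relations for dipolar gases from the short-distance factorization of the wave function.

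Rigorous energy expansions are available for other Fermi gases. They include the Huang-Yang formula in three dimensions~\cite{FGHP,GHNS}, its 2D analogue as an upper bound~\cite{HSS}, and the leading interaction energy of short-range spin-polarized gases~\cite{LauS}. The last is governed by the $p$-wave scattering length, which does not exist for a $1/r^3$ tail. Less is known about correlation functions; see Ref.~\cite{BGLL} for the smeared momentum distribution of low-energy and trial states. We know of no controlled result for the PDF of the dipolar gas.

In this Article we prove that, with $r$ in units of $k_{\rm F}^{-1}$,
\be\label{eq:intro}
g(r)=\Big[\frac{2\lambda}{r}K_2\big(2\sqrt{\lambda/r}\big)\Big]^2\big[g_0(r)+\lambda g_1(r)\big]\big[1+O(\lambda^{13/12-\eta})\big]
\ee
for every $\eta>0$, uniformly in $r>0$. Here $K_2$ is a modified Bessel function, $g_0(r)=1-[2J_1(r)/r]^2$ is the Hartree-Fock PDF, and $g_1$ is given by Eqs.~(\ref{eq:S1}), (\ref{eq:outer}), and (\ref{eq:g1}). The precise statement is Eq.~(\ref{eq:main}). We keep the plan of Ref.~\cite{AATP}, a scattering equation followed by an integration over the coupling, and replace its closure by estimates. We borrow the Schr\"odinger inequalities of Ref.~\cite{HO}, and the particle-hole estimates and exponential representation of energy denominators used in Refs.~\cite{FGHP,GHNS}.

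Section~\ref{sec:hole} controls the PDF at short distances. Section~\ref{sec:outer} computes its first-order correction outside the core. In Sect.~\ref{sec:results} we join the two regions and derive the consequences, and Sect.~\ref{sec:summary} summarizes.

\section{Exact scattering theory for the correlation hole}\label{sec:hole}

\subsection{Model}

We set $\hbar=2m=k_{\rm F}=1$, so that $r_0=\lambda$, $n=1/(4\pi)$, and the ideal-gas energy per particle is $\varepsilon_0=1/2$. On a square torus of side $L$,
\be
H_N=-\sum_i\nabla_i^2+2\lambda\sum_{i<j}v_L(\bm x_i-\bm x_j)~,
\ee
where $v_L$ is the periodization of $v(r)=r^{-3}$. The operator is defined by its quadratic form on antisymmetric functions, and $E_N$ is its lowest eigenvalue. We take $N$ to be the number of allowed momenta with $k\le1$. The Fermi sea is $\Omega$, and $n_L=N/L^2\to n$.

Let $\Psi$ be a normalized ground state. We may assume that it has definite total momentum $\bm P_0$, because the translation-averaged PDF of any ground state is a convex combination of those of such states. With $\psi(\bm x)=L^{-1}\sum_{\bm k}e^{i\bm k\cdot\bm x}a_{\bm k}$, define
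\be
\Phi_m=\psi(\bm x_1)\cdots\psi(\bm x_m)\Psi~,\qquad \phi_m=\|\Phi_m\|~,\qquad \Phi(\bm r)=\Phi_2(\bm r/2,-\bm r/2)~.
\ee
The pair amplitude $\Phi$ is an $(N-2)$-particle vector, odd in $\bm r$. The PDF is $g(r)=n_L^{-2}\overline{\|\Phi\|^2}$, where the bar averages over the direction of $\bm r$.

Constants $C$ do not depend on $\lambda$, $L$, $\Psi$, or positions. We write $A\lesssim B$ if, for every $\eta>0$, $A\le C_\eta\lambda^{-\eta}B$ for small $\lambda$ and sufficiently large $L$. This absorbs powers of $\ln\lambda$. The symbol $O_*(B)$ denotes a quantity of modulus $\lesssim B$. At finite $L$, $g_0$ means the PDF of $\Omega$.

The zero-energy $p$-wave solution~\cite{LS} is
\be
u(r)=rf(r)~,\qquad f=\tfrac12z^2K_2(z)~,\qquad z=2\sqrt{\lambda/r}~.
\ee
It obeys $(-\nabla^2+r^{-2}+\lambda v)u=0$. From $(z^2K_2)'=-z^2K_1$ and $K_2=K_0+2K_1/z$ one finds $0\le f'\le\lambda f/r^2$, hence $0\le1-f\le\lambda/r$. Also $f>1/2$ for $r\ge\lambda$, and $f=1-\lambda/r+O[(\lambda/r)^{3/2}]$. Put $u_*=\min(1,u)$. Since $rf'/f$ is bounded below by a positive constant for $r\le\lambda$,
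\be\label{eq:int}
\int d^2s\,v(s)u_*(s)\lesssim1~,\qquad \int d^2s\,v(s)\min[u_*(s),u(r)]\lesssim f(r)\quad(r\le1)~.
\ee

\subsection{Pointwise bounds}

Adding a particle costs a bounded energy. Take a ground state of $N'\le N$ particles and multiply it by $\prod_i w(\bm x_i-\bm z)$, where the smooth function $0\le w\le1$ vanishes for $x<1/2$ and equals one for $x>1$. Averaged over $\bm z$, the squared norm is at least $1-\pi n_L>1/2$, and the expectation of $H-E_{N'}$ is at most $n_L\int|\nabla w|^2$. Now add a particle in a fixed orbital supported within $1/4$ of $\bm z$. The terms of the antisymmetrized product have disjoint supports, and the added energy is at most $C$ on average. Thus $E_{N'+1}\le E_{N'}+C$, and $E_N-E_{N-m}\le M$ with $M>0$ depending only on $m$.

In the Schr\"odinger equation for $\Phi_m$, use $H_{N-m}-E_N\ge-M$ and drop all other repulsions except one. As in Ref.~\cite{HO}, this gives, in the weak sense,
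\be\label{eq:HO}
\Big[-\sum_{i\le m}\nabla_i^2+2\lambda v(\bm x_1-\bm x_2)-M\Big]\phi_m\le0~.
\ee

To bound $\phi_m$, let $\xi=\prod_{i\le m}e^{-|\bm x_i-\bm y_i|}$, with torus distances and arbitrary $\bm y_i$. Pairing the Schr\"odinger equation with $\xi^2\Phi_m$ gives $\int\|\nabla(\xi\Phi_m)\|^2\le(M+m)\int\|\xi\Phi_m\|^2$. So at least half the weight of $\xi\Phi_m$ has all $m$ momenta below $\sqrt{2(M+m)}$. That part is a sum of at most $(CL^2)^m$ terms $\|\psi(w_1)\cdots\psi(w_m)\Psi\|^2$, with orbitals of norm $\|w_i\|\le C/L$. By the Pauli bound $\|\psi(w_i)\|=\|w_i\|$, it is bounded. Therefore
\be\label{eq:local}
\int_{\rm unit~ball}\big(\|\Phi_m\|^2+\|\nabla\Phi_m\|^2\big)\le C_m~.
\ee
For solutions of Eq.~(\ref{eq:HO}), the value of $\phi_m^2$ at a point is at most $C_m$ times its mean over any ball of radius $\le1$ about that point~\cite{GT}. Hence $\phi_m\le C_m$.

Next let $\bm r=\bm x_1-\bm x_2$. If $y(r)>0$ increases and solves $(-\nabla^2+U)y=0$, then
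\be
(-2\nabla^2+2U-M)\big[(1-Mr^2)y\big]\ge0\qquad\text{for }r^2<1/(2M)~.
\ee
For $U\ge0$ the comparison principle holds on this disc, whose lowest Dirichlet eigenvalue exceeds $M$. We use it twice.

First, $\Phi_m$ is odd in $\bm r$, so the angular root mean square of $\phi_m$ obeys Eq.~(\ref{eq:HO}) with the extra term $2/r^2$. Taking $U=r^{-2}$ and $y=r$ bounds it by $Cr$. The mean-value inequality on balls of radius $r/4$ then gives $\phi_m\le Cr$ pointwise.

Second, on $r<\lambda$ take $U=\lambda v$ and $y=K_0(2\sqrt{\lambda/r})$. This gives $\phi_m\le C\lambda K_0\le Cu$. Altogether,
\be\label{eq:point}
\phi_m\le Cu_*(|\bm x_i-\bm x_j|)\qquad(m=2,3;\ i\ne j)~.
\ee

The $K_0$ comparison also applies to $m=N$, with $N$-dependent constants. Together with interior elliptic estimates, it shows that $\Psi$ is smooth and vanishes to infinite order at coincidences. This justifies the pointwise manipulations below.

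\subsection{Distance from the Fermi sea}

Let $\delta\nu_{\bm k}$ be the change of the momentum occupations relative to $\Omega$. The excess kinetic energy density is
\be
{\cal K}=L^{-2}\sum_{\bm k}|k^2-1|\,|\delta\nu_{\bm k}|~.
\ee
We show that ${\cal E}\equiv{\cal K}+\lambda^2\lesssim\lambda^2$.

Call $L^{-1}\sum_{k\le3}\sigma(\bm k)a_{\bm k}$ \emph{soft} if $|\sigma|\le C$. Soft operators are bounded. Let $\beta$ denote the $k>1$ part of a soft operator, or the adjoint of its $k\le1$ part. All such $\beta$ annihilate $\Omega$ and anticommute. Split $\beta$ into dyadic shells $|k-1|\sim d$, the innermost being $|k-1|\le\lambda$. Then $\|\beta_d\|^2\le Cd$ and $\|\beta_d\Psi\|^2\le C\min(d,{\cal E}/d)$. Letting the operator from the outer shell act first gives $\|\beta_d\beta'_{d'}\Psi\|^2\le C{\cal E}$. There are $O(|\ln\lambda|)$ shells, so
\be\label{eq:beta}
\|\beta\Psi\|\lesssim{\cal E}^{1/4}~,\qquad\|\beta\beta'\Psi\|\lesssim{\cal E}^{1/2}~.
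\ee
Normal order a product of four soft operators with respect to $\Omega$. Each nonconstant term is of the form $\beta^\dagger\beta'$, or has two annihilators on the right, or two creators on the left. Thus
\be\label{eq:wick}
\big|\langle A_1^\dagger A_2^\dagger A_3A_4\rangle_\Psi-\langle A_1^\dagger A_2^\dagger A_3A_4\rangle_\Omega\big|\lesssim{\cal E}^{1/2}~.
\ee

Choose a smooth radial $0\le\chi(k)\le1$, equal to one for $k\le2$ and to zero for $k\ge3$. Put $\psi_<=\chi(-i\nabla)\psi$ and $\psi_>=\psi-\psi_<$. Let $\Phi_<$ be $\Phi$ with both fields replaced by $\psi_<$, and let
\be
D=\Phi-\Phi_<=[\psi_>(\bm x)\psi(\bm y)+\psi_<(\bm x)\psi_>(\bm y)]\Psi~.
\ee
For $A=\psi_>(\bm x)$ or $\nabla\psi_>(\bm x)$ we have $\|A\Psi\|^2\le C{\cal K}$. If ${\cal N}$ counts the particles in a disc of fixed radius, H\"older's inequality gives
\be
\langle A\Psi,{\cal N}A\Psi\rangle\le\|A\Psi\|^{2-2/m}\langle A\Psi,{\cal N}^mA\Psi\rangle^{1/m}~.
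\ee
After averaging $\bm x$ over a unit disc, the last factor is bounded by Eq.~(\ref{eq:local}). Since $m$ is arbitrary and ${\cal E}\ge\lambda^2$, the averaged left side is $\lesssim{\cal E}$. By translation invariance and antisymmetry, $\int(\|D\|^2+\|\nabla D\|^2)d^2r\lesssim{\cal E}$ on every unit disc. It follows that
\be\label{eq:D}
\overline{\|D\|^2}\lesssim{\cal E}\qquad\text{for all }r~.
\ee
For $r\ge1$ this is the trace inequality on an annulus. For $r<1$, oddness gives $\overline{\|D\|^2}\le\overline{\|\partial_\vartheta D\|^2}$, with $\vartheta$ the polar angle, so that
\be
\overline{\|D(r)\|^2}\le\int_0^r\Big(\overline{\|D\|^2}/s^2+\overline{\|\partial_sD\|^2}\Big)s\,ds\le\frac1{2\pi}\int_{s<r}\|\nabla D\|^2d^2s~.
\ee

Write $\psi_<(\bm x)\psi_<(\bm y)=[\psi_<(\bm x)-\psi_<(\bm y)]\psi_<(\bm y)$. The bracket is $\min(1,r)$ times a soft operator. Equations~(\ref{eq:wick}) and (\ref{eq:D}) then give $g_0-g\lesssim\min(1,r){\cal E}^{1/2}$. For $r<\lambda$ we use $g_0-g\le Cr^2$ instead. The variational principle with trial state $\Omega$ now yields
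\be
{\cal K}\le\lambda n_L^2\int d^2r\,v\,(g_0-g)\lesssim\lambda(\lambda+{\cal E}^{1/2})~.
\ee
Hence ${\cal E}\lesssim\lambda^2$, and from now on we replace ${\cal E}$ by $\lambda^2$.

\subsection{Solution inside the hole}

The exact equation for the pair is
\be\label{eq:exact}
(-\nabla_{\bm x}^2-\nabla_{\bm y}^2+H_{N-2}-E_N)\Phi_2=-2\lambda Y~,\qquad Y=v_L(\bm x-\bm y)\Phi_2+\Xi~,
\ee
where
\be
\Xi=\int d^2z\,[v_L(\bm x-\bm z)+v_L(\bm y-\bm z)]\psi^\dagger(\bm z)\psi(\bm z)\Phi_2(\bm x,\bm y)~.
\ee
In the relative coordinate, Eq.~(\ref{eq:exact}) and its low-momentum part read
\be\label{eq:rel}
(-\nabla^2+\lambda v_L+{\cal A})\Phi=-\lambda\Xi~,\qquad(-\nabla^2+{\cal A})\Phi_<=-\lambda Y_<~.
\ee
Here $Y_<$ is $Y$ filtered by $\chi$ in both variables. The operator $2{\cal A}=H_{N-2}-E_N+(\bm P_0-\hat{\bm P})^2/2\ge-M$ is independent of $\bm r$, and $\hat{\bm P}$ is the momentum of the remaining particles. In this subsection $r\le1$.

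For an $(N-2)$-particle vector let $\|X\|_+=\|X\|+\sup_{\bm z}\|\psi(\bm z)X\|$. Then $\|\Phi\|_+\le Cu$ and $\|\Phi_<\|_+\le Cr$, and the derivatives of $\Phi_<$ are bounded in this norm. Moving $\psi^\dagger(\bm z)$ to the left and using Eqs.~(\ref{eq:int}) and (\ref{eq:point}), we get
\be\label{eq:pair}
|\langle X,\Xi\rangle|\lesssim\|X\|_+f~,\qquad|\langle X,Y_<\rangle|+|\langle X,\nabla Y_<\rangle|\lesssim\|X\|_+~.
\ee
The second bound uses that the kernel of $\chi$ and its gradient are bounded and integrable.

Define the remainder $\Upsilon=\Phi-f\Phi_<$, and put $W=\Upsilon/u$ and $F(r)=\overline{\|W\|^2}$. By Eqs.~(\ref{eq:point}) and (\ref{eq:D}), and $1-f\le\lambda/r$,
\be\label{eq:F0}
\|W\|_+\le C~,\qquad F\lesssim\lambda^2/r^2~.
\ee
Since $(-\nabla^2+\lambda v)f=2f'/r$, Eq.~(\ref{eq:rel}) becomes
\be\label{eq:W}
\big[-{\cal D}+r^{-2}(-\partial_\vartheta^2-1)+{\cal A}\big]W=\lambda\Sigma/u~,\qquad{\cal D}=(ru^2)^{-1}\partial_r\,ru^2\partial_r~,
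\ee
with
\be
\Sigma=fY_<-\Xi+2\lambda^{-1}f'(\partial_r-r^{-1})\Phi_<-(v_L-v)\Phi~.
\ee
Because $\Phi_<$ is odd, $\Phi_<=\bm r\cdot\bm\Theta+O(r^3)$ and $(\partial_r-r^{-1})\Phi_<=O(r^2)$ in the norm $\|\cdot\|_+$. Hence both $|\langle X,\Sigma\rangle|$ and $|\langle X,\Sigma+\Xi\rangle|$ are $\lesssim\|X\|_+f$. Repulsion gives $\langle\Phi,\Xi\rangle\ge0$, so
\be\label{eq:sign}
{\rm Re}\langle\Upsilon,\Sigma\rangle\le{\rm Re}\langle\Phi,\Sigma+\Xi\rangle-f\,{\rm Re}\langle\Phi_<,\Sigma\rangle\lesssim rf^2~.
\ee

We need one elementary fact:
\be\label{eq:ode}
y\text{ bounded on }(0,r_1]\text{ and }{\cal D}y\ge-a/r\ \ (a\ge0)\quad\Longrightarrow\quad y'\ge-a/3~.
\ee
Indeed, $u'/u\ge1/r$ gives ${\cal D}r\ge3/r$, so $ru^2(y'+a/3)$ is nondecreasing. If it were negative anywhere, $y$ would diverge at the origin.

We apply this first to $F$. The angular operator in Eq.~(\ref{eq:W}) is nonnegative on odd functions. With Eq.~(\ref{eq:sign}) we find ${\cal D}F\ge-MF-\epsilon/r$, where $0\le\epsilon\lesssim\lambda$. Let $F^*$ be the supremum of $F$ on $(0,r_1]$. Then Eq.~(\ref{eq:ode}) gives
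\be
F^*\le F(r_1)+r_1(MF^*r_1+\epsilon)/3~.
\ee
Choose $r_1=\lambda^{1/3}$ and use Eq.~(\ref{eq:F0}) for $r\ge r_1$. For $r\ge1$ use $\overline{\|\Upsilon\|^2}\lesssim\lambda^2$, from Eq.~(\ref{eq:D}). The result is
\be\label{eq:F}
F\lesssim\lambda^{4/3}\quad(r\le1)~,\qquad\int d^2s\,v(s)\|\Upsilon(\bm s)\|\lesssim\lambda^{2/3}~.
\ee

We apply it next to the bounded function $e(r)=\overline{\langle\hat{\bm r}\cdot\bm\Theta,W\rangle}$. The angular operator annihilates $\hat{\bm r}\cdot\bm\Theta$, so
\be
{\cal D}e=\overline{\langle\hat{\bm r}\cdot{\cal A}\bm\Theta,W\rangle}-\lambda\overline{\langle\hat{\bm r}\cdot\bm\Theta,\Sigma\rangle}/u~,\qquad{\cal A}\bm\Theta=\nabla(\nabla^2\Phi_<-\lambda Y_<)\big|_{\bm r=0}~.
\ee
By Eqs.~(\ref{eq:pair}) and (\ref{eq:F0}), $|{\cal D}e|\lesssim\lambda/r$. Equation~(\ref{eq:ode}), applied to $\pm{\rm Re}\,e$, gives $|{\rm Re}\,e'|\lesssim\lambda$.

Now let $G(r)=(g/f^2-g_0)/r^2$. From $\Phi/u=\Phi_</r+W$,
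\be
n_L^2G=\frac{\overline{\|\Phi_<\|^2}-n_L^2g_0}{r^2}+2\,{\rm Re}\,e+O(r^2\sqrt F)+F~.
\ee
The first term is a constant plus $O_*(\lambda r^2)$, by Eq.~(\ref{eq:wick}) applied to the Taylor expansion of $\Phi_<$. Also $|G(1)|\lesssim\lambda$, by Eqs.~(\ref{eq:wick}) and (\ref{eq:D}). We conclude that
\be\label{eq:inner}
|G(r)-G(\rho)|\lesssim\lambda\rho+\lambda^{4/3}~,\qquad|G(r)|\lesssim\lambda\qquad(0<r\le\rho\le1)~.
\ee

\section{Particle-hole pairs and the first-order correction}\label{sec:outer}

In this Section $r=|\bm x-\bm y|\ge\lambda^{1/2}$ is fixed as $L\to\infty$. The constants do not depend on $r$.

\subsection{Reduction to a single amplitude}

Write $\psi=c+b$, where $c$ contains the momenta $k\le1$. Then $c$ is bounded, $b=\beta+\psi_>$, and $bb\Psi=D+(\beta\beta-c\psi_>-\psi_>c)\Psi$. The results of Sect.~\ref{sec:hole} give
\be\label{eq:small}
\|b\Psi\|,\ \|c^\dagger\Psi\|\lesssim\lambda^{1/2}~,\qquad\|c^\dagger c^\dagger\Psi\|,\ \|c^\dagger b\Psi\|,\ \Big(\overline{\|b(\bm x)b(\bm y)\Psi\|^2}\Big)^{1/2}\lesssim\lambda~.
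\ee
Normal order $\psi^\dagger(\bm y)\psi^\dagger(\bm x)\psi(\bm x)\psi(\bm y)$ with respect to $\Omega$ and average over directions. The terms are as follows.

i) The constant is $n_L^2g_0$.

ii) The direct quadratic term vanishes because $\sum\delta\nu_{\bm k}=0$. For the same reason the exchange term is, up to a correction that vanishes as $L\to\infty$,
\be
-\frac{4nJ_1(r)}{r}\,L^{-2}\sum_{\bm k}\delta\nu_{\bm k}[J_0(kr)-J_0(r)]~.
\ee
Its modulus is at most $C{\cal K}$, since $|J_0(kr)-J_0(r)|\le r|k^2-1|$.

iii) Terms with two creators and two annihilators are $O_*(\lambda^2)$ by Eq.~(\ref{eq:small}).

iv) The terms $b^\dagger c^\dagger bb$ and $c\,c^\dagger c^\dagger b$, and their adjoints, are $O_*(\lambda^{3/2})$. To see this, bound one $c^\dagger$ in norm and use Eq.~(\ref{eq:small}).

The remaining terms give
\be\label{eq:red}
n_L^2(g-g_0)=2\,{\rm Re}\,\overline Z+O_*(\lambda^{3/2})~,\qquad Z=\langle c(\bm x)c(\bm y)\Psi,\,b(\bm x)b(\bm y)\Psi\rangle~.
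\ee

\subsection{Stationarity}

Let $\delta=\lambda^{1/2}$. Take a smooth cutoff $0\le\tau(k)\le1$ that vanishes for $|k-1|<\delta$, equals one for $|k-1|>2\delta$, and varies on the scale $\delta$. Define $c_t$ and $b_t$ by inserting $\tau(k)e^{-t|k^2-1|}$ in $c$ and $b$. Their convolution kernels $C_t$ and $B_t$ obey
\be\label{eq:kernels}
\|C_t\|_2^2\le\frac{Ce^{-\delta t}}{1+t}~,\qquad\|B_t\|_2^2\le\frac{Ce^{-\delta t}}{t}~,\qquad\|C_t\|_1,\ \|B_t\|_1\le C\delta^{-1/2}~.
\ee
For the last bound, split the symbol into smooth dyadic shells $|k-1|\sim d\ge\delta$. A piece $\sigma$ has kernel of $L^1$ norm at most $C\|\sigma\|_2^{1/2}\|\nabla^2\sigma\|_2^{1/2}\le Cd^{-1/2}$, uniformly in $t$. The part $k>3/2$ has bounded $L^1$ norm: for $t\le1$ it is a filtered heat kernel, and for $t\ge1$ the same inequality applies.

Put $X_t=c_t(\bm x)c_t(\bm y)\Psi$, $X_t'=b_t(\bm x)b_t(\bm y)\Psi$, and $Z_t=\langle X_t,X_t'\rangle$. The difference $Z-Z_0$ is a sum of terms, each containing an operator of norm at most $C\delta^{1/2}$. Replace the $c$'s first and then the $b$'s, so that $bb$ or $c^\dagger b$ can act on $\Psi$. This gives $\overline{|Z-Z_0|}\lesssim\delta^{1/2}\lambda=\lambda^{5/4}$.

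Let $Y^c$ and $Y^b$ be $Y$ convolved in both variables with $C_t$ and $B_t$, and let $T=-\nabla_{\bm x}^2-\nabla_{\bm y}^2$. Then $\partial_tX_t=(T-2)X_t$ and $\partial_tX_t'=-(T-2)X_t'$. When Eq.~(\ref{eq:exact}) is inserted in $\partial_tZ_t$, the operator $H_{N-2}-E_N$ cancels. What remains is a form of the stationary two-body BBGKY equation,
\be\label{eq:flow}
\partial_tZ_t=2\lambda\big[\langle X_t,Y^b\rangle-\langle Y^c,X_t'\rangle\big]~.
\ee
We integrate it over $t>0$, using $Z_\infty=0$. Since $v\,u_*\le C\lambda^{-2}$, the bracket is at most $C\delta^{-2}\lambda^{-2}$. The interval $t<t_0=\lambda^4$ therefore contributes $O(\lambda^2)$.

For $t>t_0$ there are four terms. In the three-body terms we move $\psi^\dagger(\bm z)$ across the scalar product. We then use $\|b_t\Psi\|\lesssim\lambda^{1/2}$ and
\begin{align}
\|b_t\Phi(\bm s)\|&\le\|B_t\|_2\|\Upsilon(\bm s)\|+Cu_*(s)\|b_t\Psi\|~,\\
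\|\psi(\bm z)b_t\Psi\|&\le C\|b_t\Psi\|+\|B_t\|_2\|\psi_>\Psi\|~.
\end{align}
In the two-body terms we integrate over one position at fixed separation by the Schwarz inequality. With Eqs.~(\ref{eq:int}), (\ref{eq:point}), and (\ref{eq:F}),
\begin{align}
|\langle X_t,\Xi^b\rangle|&\lesssim\lambda^{1/2}\|B_t\|_1\|C_t\|_2^2\,(1+\|B_t\|_2)~,\\
|\langle\Xi^c,X_t'\rangle|&\lesssim\lambda^{1/2}\|C_t\|_1\|C_t\|_2\|B_t\|_2\,(1+\|B_t\|_2)~,\\
|\langle(v_L\Phi_2)^c,X_t'\rangle|&\lesssim\lambda^{1/2}\|C_t\|_2^2\|B_t\|_2~.
\end{align}
In the fourth term, $\langle X_t,(v_L\Phi_2)^b\rangle$, we replace $\Phi$ by $f\Phi_<$ using Eq.~(\ref{eq:F}), and then $\Psi$ by $\Omega$ using Eq.~(\ref{eq:wick}). The error is $\lesssim\lambda^{2/3}\|B_t\|_2^2$.

By Eq.~(\ref{eq:kernels}), the $t$ integrals of all four errors are $\lesssim\lambda^{1/2}\delta^{-1/2}=\lambda^{1/4}$. The Fermi-sea term follows from Wick's theorem. As $L\to\infty$,
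\be\label{eq:Z}
\overline Z=-2\lambda\int\frac{d^2p\,d^2p'\,d^2q}{(2\pi)^6}\,\tau_4\,e^{-t_0\Delta}\,\frac{\mu(q)-\mu(Q)}{\Delta}\,J_0(qr)+O_*(\lambda^{5/4})~.
\ee
The domain is $p,p'<1<|\bm p+\bm q|,|\bm p'-\bm q|$, and $\tau_4$ is the product of the cutoffs at these four momenta. Furthermore,
\be
\bm Q=\bm q+\bm p-\bm p'~,\qquad\Delta=2\bm q\cdot\bm Q>0~,\qquad\mu(q)=\int d^2s\,f(s)v(s)[J_0(qs)-1]~.
\ee

\subsection{Removing the cutoffs}

We have $\mu'(q)=-2\pi\int_0^\infty f(s)J_1(qs)\,ds/s$ and $1-f\le\min[1,(\lambda/s)^{1/2}]$. Hence
\be
|\mu'(q)+2\pi|\le C\min[1,(\lambda q)^{1/2}]~.
\ee
Since $|Q-q|\le2$, the numerator in Eq.~(\ref{eq:Z}) is bounded.

To remove $\tau_4$, write $e^{-t_0\Delta}/\Delta=\int_{t_0}^\infty e^{-t\Delta}dt$. At fixed $t$, the momentum integral is bounded by the $L^1$ norms of the two hole factors $e^{-t|k^2-1|}$ times the $L^2$ norms of the two particle factors. A hole within $2\delta$ of the Fermi circle gives $C\delta/[t(1+t)]$. A particle there gives $C\delta^{1/2}t^{-1/2}(1+t)^{-2}$. So setting $\tau_4=1$ changes the integral by $O_*(\delta^{1/2})$.

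Finally we set $\mu=-2\pi q$ and $t_0=0$. For $q\le3$ the same norm estimate gives $C(1+t)^{-3}$, so $1/\Delta$ is integrable and the change is $O(\lambda^{1/2})$. For $q>3$ we have $\Delta\asymp q^2$ and $|J_0(x)|\le x^{-1/2}$. The change is then at most
\be
C\int_3^\infty\frac{dq}{q}\,\frac{\min[1,(\lambda q)^{1/2}]}{(qr)^{1/2}}\lesssim(\lambda/r)^{1/2}\le\lambda^{1/4}~.
\ee
Define, on the same domain,
\be\label{eq:S1}
S_1(q)=-\frac1{\pi^2}\int d^2p\,d^2p'\,\frac{Q-q}{\bm q\cdot\bm Q}~.
\ee
This is the expression that formal first-order perturbation theory suggests. Equations~(\ref{eq:red}) and (\ref{eq:Z}) prove that, for $r\ge\lambda^{1/2}$,
\be\label{eq:outer}
g(r)=g_0(r)+\lambda h(r)+O_*(\lambda^{5/4})~,\qquad h(r)=2\int_0^\infty dq\,q\,S_1(q)J_0(qr)~.
\ee

\section{Results and discussion}\label{sec:results}

We begin with the PDF. For $q>2$, the momenta $\bm p$ and $\bm p'$ range over the whole unit disc. Each component of $\bm p-\bm p'$ then has mean square $1/2$, and its odd moments vanish. Expanding Eq.~(\ref{eq:S1}) gives $S_1=1/(4q^3)+O(q^{-5})$. With $\int_0^\infty[1-J_0(x)]dx/x^2=1$,
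\be\label{eq:c}
h(r)=h(0)-\frac r2+\frac{c_1}4r^2+O(r^3)~,\qquad c_1=-2\int_0^\infty dq\,\Big[q^3S_1(q)-\frac14\Big]~.
\ee
Comparing Eqs.~(\ref{eq:inner}) and (\ref{eq:outer}) at $r=\lambda^{1/2}$ gives $|h(\lambda^{1/2})|\lesssim\lambda^{1/4}$, so $h(0)=0$. Since $g_0=r^2/4+O(r^4)$, the function
\be\label{eq:g1}
g_1(r)=h(r)+2g_0(r)/r
\ee
is bounded and equals $c_1r^2/4+O(r^3)$ near the origin.

For $r\ge\lambda^{1/2}$, the expansion of $f$ turns Eq.~(\ref{eq:outer}) into $g/f^2=g_0+\lambda g_1+O_*(\lambda^{5/4})$. For $r\le\rho$, with $\lambda^{1/2}\le\rho\le1$, we combine this at $\rho$ with Eq.~(\ref{eq:inner}):
\be
|G(r)-\lambda g_1(r)/r^2|\lesssim\lambda^{5/4}/\rho^2+\lambda\rho+\lambda^{4/3}~.
\ee
The choice $\rho=\lambda^{1/12}$ completes the proof of our main result. \emph{For every $\eta>0$ there are $C_\eta$ and $\lambda_\eta>0$ such that, for $0<\lambda<\lambda_\eta$, every $r>0$, and every choice of ground states,}
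\be\label{eq:main}
\limsup_{L\to\infty}\left|\frac{g(r)}{f^2(r)}-g_0(r)-\lambda g_1(r)\right|\le C_\eta\lambda^{-\eta}\min\big(\lambda^{13/12}r^2,\ \lambda^{5/4}\big)~.
\ee
Because $g_0\ge\min(1,r^2)/C$, this implies Eq.~(\ref{eq:intro}). The perturbative form $g_0+\lambda h$ turns negative for $r$ below about $2\lambda$, whereas Eq.~(\ref{eq:main}) remains accurate there. In particular, for $r\ll1$,
\be
g(r)=(1+c_1\lambda)\,\lambda^2K_2^2\big(2\sqrt{\lambda/r}\big)\big[1+O(r^2+\lambda r)+O_*(\lambda^{13/12})\big]~.
\ee
This fixes the amplitude of the short-distance law, that is the contact, through first order.

We turn to the structure factor. Equation~(\ref{eq:main}) implies Eq.~(\ref{eq:outer}) at all $r$. Hence $S(q)=S_{\rm HF}(q)+\lambda S_1(q)+O_*(\lambda^{5/4})$ after integration against any fixed radial Schwartz function.

The slope of $S_1$ at small $q$ has a closed form. There $\bm p$ and $-\bm p'$ lie in a thin crescent with measure $q\cos\theta\,d\theta$, $|\theta|<\pi/2$, and $Q/(\bm q\cdot\bm Q)\to1/(q\cos[(\theta+\theta')/2])$. Integrating first over $\theta-\theta'$,
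\be
\iint\frac{\cos\theta\cos\theta'\,d\theta\,d\theta'}{\cos[(\theta+\theta')/2]}=4\int_0^{\pi/2}dx\Big(2x\sin x-\frac{x}{\sin x}+\cos x\Big)=4(3-2{\cal G})~,
\ee
where ${\cal G}$ is Catalan's constant. Thus $S_1(q)\simeq-4(3-2{\cal G})q/\pi^2$, to be compared with $S_{\rm HF}\simeq2q/\pi$. Here the limit $\lambda\to0$ is taken first.

Last, we obtain the energy per particle. The energy $E_N$ is concave in $\lambda$ and tends to the ideal value as $\lambda\to0$. The Hellmann-Feynman theorem gives, as $L\to\infty$,
\be\label{eq:HF}
\frac{\varepsilon_{\rm GS}}{\varepsilon_0}=1+\int_0^\lambda d\lambda'\,I(\lambda')+o(1)~,\qquad I=\int_0^\infty\frac{g(r)}{r^2}\,dr~.
\ee
The bound $g\le C\min(1,r^2)$ lets us insert Eq.~(\ref{eq:main}) under both integrals. Its error contributes $O_*(\lambda^{7/6})$ to $I$. Splitting the rest at $\rho=\lambda^{1/2}$,
\be
I=\int_0^\infty\frac{g_0}{r^2}dr+\frac14\int_0^\rho(f^2-1)dr+\lambda\int_\rho^\infty\frac{h}{r^2}dr+O_*(\lambda^{7/6})~.
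\ee
The first integral is the mean distance between two points of the unit disc, $128/(45\pi)$. For the second, $\int_z^\infty xK_2^2dx=z^2(K_1K_3-K_2^2)/2$ gives
\be
\int_0^\rho(f^2-1)dr=\lambda\big[2\ln(\lambda/\rho)+4\gamma-1\big]+O_*(\lambda^{3/2})~,
\ee
with $\gamma$ Euler's constant. For the third, we use $h(0)=0$ to replace $J_0$ by $J_0-1$ in Eq.~(\ref{eq:outer}), together with $\int_0^\infty\ln x\,[1-J_0(x)]dx/x^2=2-\gamma-\ln2$. This gives
\be
\int_\rho^\infty\frac h{r^2}dr=\frac{\ln\rho-2+\gamma+\ln2}{2}-2a+O(\rho)~,\qquad a=\int_0^\infty dq\Big[q^2S_1(q)-\frac{\theta(q-1)}{4q}\Big]~,
\ee
where $\theta$ is the step function. The dependence on $\rho$ cancels, and Eq.~(\ref{eq:HF}) yields, in the thermodynamic limit,
\be\label{eq:eos}
\frac{\varepsilon_{\rm GS}}{\varepsilon_0}=1+\frac{128}{45\pi}\lambda+\frac{\lambda^2}4\ln(\zeta\lambda)+O(\lambda^{13/6-\eta})~,\qquad\ln\zeta=3\gamma-3+\ln2-4a~.
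\ee
This expansion is due to Lu and Shlyapnikov~\cite{LS}, who found $\zeta=1.43$ numerically, and it constrains the fit to QMC data in Ref.~\cite{AATP}. What is new here is its proof, with a bound on the remainder. We have not evaluated $a$ or $c_1$ numerically.

Our constants are not explicit, and we do not expect the error exponents to be optimal. The result therefore does not replace FHNC or QMC calculations at strong coupling. It does supply a condition that any such calculation must meet as $\lambda\to0$. It makes no statement on zero sound or on the absence of density-wave order.

\section{Summary}\label{sec:summary}

We have obtained the ground-state PDF of the 2D dipolar Fermi gas through first order in the coupling, with a relative error that is of higher order uniformly in the distance. Inside the correlation hole, the exact scattering equation and the repulsive sign of the interaction control the many-body remainder. Outside it, stationarity of the ground state determines the first-order correction. Integration over the coupling then proves the second-order equation of state, with the Fermi sea as the only trial state for the full system.

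\begin{thebibliography}{99}
\bibitem{AATP} S.H. Abedinpour, R. Asgari, B. Tanatar, and M. Polini, arXiv:1210.0110.
\bibitem{MG} N. Matveeva and S. Giorgini, Phys. Rev. Lett. {\bf 109}, 200401 (2012).
\bibitem{Comparin} T. Comparin {\it et al.}, arXiv:1812.08064.
\bibitem{Johnson} C. Johnson, N.D. Drummond, J.P. Hague, and C. MacCormick, arXiv:2510.19533.
\bibitem{LS} Z.-K. Lu and G.V. Shlyapnikov, Phys. Rev. A {\bf 85}, 023614 (2012); arXiv:1111.7114.
\bibitem{HZ} J. Hofmann and W. Zwerger, arXiv:2007.13774.
\bibitem{FGHP} M. Falconi, E.L. Giacomelli, C. Hainzl, and M. Porta, arXiv:2006.00491.
\bibitem{GHNS} E.L. Giacomelli, C. Hainzl, P.T. Nam, and R. Seiringer, arXiv:2409.17914 and arXiv:2505.22340.
\bibitem{HSS} C. Hainzl, F. Saxler, and R. Seiringer, arXiv:2606.03356.
\bibitem{LauS} A.B. Lauritsen and R. Seiringer, J. Funct. Anal. {\bf 286}, 110320 (2024); arXiv:2402.17558.
\bibitem{BGLL} N. Benedikter, E.L. Giacomelli, A.B. Lauritsen, and S. Lill, arXiv:2602.12067.
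\bibitem{HO} M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A {\bf 16}, 1782 (1977).
\bibitem{GT} D. Gilbarg and N.S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order} (Springer, Berlin, 2001), Theorem 8.17.
\end{thebibliography}

\end{document}
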